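\documentclass{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\uop}{\boldsymbol{u}}
\newcommand{\vop}{\boldsymbol{v}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the adjoint functions of the local $\mathbb{P}^2$ mirror curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Kashaev and Sergeev on the asymptotics of the adjoint functions in the spectral problem of the local $\mathbb{P}^2$ mirror curve. A scalar first order equation replaces the infinite matrix product and yields the expansion to all orders, uniformly away from the poles.
\end{abstract}
\maketitle

\section{Introduction}
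The topological string/spectral theory correspondence~\cite{GHM} predicts the spectra of quantised mirror curves from the enumerative geometry of toric Calabi--Yau threefolds; a survey is given in~\cite{Marino}. For local $\bP^2$, one is led to the operator
\begin{equation}\label{operator}
\uop+\vop+q\vop^{-1}\uop^{-1},\qquad \uop\vop=q^2\vop\uop,\quad q=e^{i\hbar/2}.
\end{equation}
Kashaev and Sergeev~\cite{KS}, building on~\cite{Sergeev,KSosc}, studied its eigenfunctions for $\hbar=2\pi e^{2i\theta}$, $\theta\in\,]0,\pi/2[$, in which case $|q|<1$. Their construction involves an entire function $\phi_{q,E}$ and a divergent power series $\phi_{1/q,E}$, where $E$ is the spectral parameter. They replace the divergent series by meromorphic functions, called adjoint functions. The replacement is justified by \cite[Theorem~1]{KS}: an adjoint function tends to $1$ along the discrete spirals $zq^{2n}$, $n\to\infty$, and has $\phi_{1/q,E}$ as its asymptotic expansion.

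The proof in~\cite{KS} inverts a product of $n$ matrices of size $2\times2$ and lets $n\to\infty$. It therefore depends on the convergence of an infinite matrix product and on the identification of its entries; for the companion problem of the modular oscillator, convergence is proved in \cite[Lemma~1]{KSosc} by estimates in a Banach algebra. The argument in~\cite{KS} gives the limit, and the expansion is stated as a consequence. Solutions with prescribed expansions for general $q$-difference equations are constructed by summation methods in~\cite{RSZ,Dreyfus}.

In this paper, we prove both assertions without matrices, infinite products or summation. The definition of an adjoint function can be read as a scalar first order equation whose shifted term carries a factor $z^3$. This factor makes the function bounded, and then each substitution of the equation into itself gives three more orders of the expansion. No result from the papers cited is used in the proof. The quantisation condition that is subsequently derived in~\cite{KS} is not discussed here.

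The first order equation is an instance of d'Alembert's reduction of order (see~\cite{PM} for difference equations), and it is not new in this subject. The corresponding bilinear expression occurs in \cite[Section~3]{KSosc}, alongside the matrix product. Meikle and Olde Daalhuis \cite[Sections~5 and~6]{MOD}, working with real $q$ and a closely related class of equations, derive such a relation for a solution assumed to tend to $1$, and solve it by $q$-Laplace transforms. Our observation is that, for an adjoint function, the relation holds before anything is known about limits, and that it implies the whole theorem by an elementary estimate.

\section{Definitions and notation}
Throughout, $q$ and $E$ are arbitrary complex numbers with $0<|q|<1$.

\subsection{Two power series}\label{sub-series}
The eigenvalue equation of~\eqref{operator} gives rise to the difference equation
\begin{equation}\label{eq-q}
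f(z/q^2)+(zq)^3f(zq^2)=(1-Ez)f(z)
\end{equation}
and to its image under $q\mapsto1/q$,
\begin{equation}\label{eq-1/q}
g(zq^2)+(z/q)^3g(z/q^2)=(1-Ez)g(z).
\end{equation}
A formal series $\sum_{n\ge0}c_nz^n$ satisfies~\eqref{eq-q} if and only if
\begin{equation}\label{rec}
(1-q^{-2n})c_n=Ec_{n-1}+q^{2n-3}c_{n-3},\quad\forall n\ge1,
\end{equation}
where $c_{-1}=c_{-2}=0$. Hence \eqref{eq-q} has exactly one power series solution with constant term $1$, denoted by $\phi=\phi_{q,E}$. In the same way, \eqref{eq-1/q} has exactly one such solution, denoted by $\phi_{1/q,E}$.

The series $\phi$ is entire. Indeed, fix $R>0$. As $|1-q^{-2n}|\to\infty$, the numbers $t_n:=|c_n|R^n$ satisfy $t_n\le\max(t_{n-1},t_{n-3})$ for all large $n$, so they are bounded.

\begin{remark}
These are the series of~\cite{KS}. In terms of $p_n:=c_n\prod_{k=1}^n(1-q^{-2k})$, equation~\eqref{rec} is the recurrence
$p_{n+1}=Ep_n+(q^n-q^{-n})(q^{n-1}-q^{1-n})p_{n-2}$
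by which they are defined there.
\end{remark}

\subsection{Adjoint functions}
Let $F_{q,E}$ be the space of holomorphic solutions of~\eqref{eq-q} on $\C_{\ne0}$. Following~\cite{KS}, for $f\in F_{q,E}$ we define the \emph{Wronskian} $W=[\phi,f]$ by
\begin{equation}\label{wronskian}
W(z):=\phi(z/q^2)f(z)-\phi(z)f(z/q^2)
\end{equation}
and the \emph{adjoint function} by
\begin{equation}
\tilde f(z):=\frac{f(z)}{W(z)},\qquad z\in U(W):=\{z\in\C_{\ne0}\mid W(z)\ne0\}.
\end{equation}
The hypothesis of \cite[Theorem~1]{KS}, that $\tilde f$ be a non-trivial meromorphic function, means that $W$ is not identically zero.

\subsection{Asymptotic expansions}\label{sub-asymp}
Let $S\subset\C_{\ne0}$ accumulate at $0$. A function $g$ has the \emph{asymptotic expansion} $\sum_{k\ge0}d_kz^k$ on $S$ if, for every $N\ge0$,
\begin{equation}
g(z)=\sum_{0\le k<N}d_kz^k+O(z^N)\quad\text{as } z\to0,\ z\in S.
\end{equation}
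A polynomial which is $O(z^N)$ on $S$ is divisible by $z^N$. Therefore the expansion is unique, and it exists as soon as $g$ is a polynomial plus $O(z^N)$ for arbitrarily large~$N$.

\section{Asymptotics of the adjoint functions}
\subsection{First order scalar difference equation}
\begin{proposition}\label{prop}
Let $f\in F_{q,E}$. The set $U(W)$ is invariant under multiplication by $q^{\pm2}$, and on this set $\tilde f$ satisfies both~\eqref{eq-1/q} and
\begin{equation}\label{first-order}
\phi(z/q^2)\tilde f(z)=1+(z/q)^3\phi(z)\tilde f(z/q^2).
\end{equation}
\end{proposition}
\begin{proof}
Eliminating $\phi(z/q^2)$ and $f(z/q^2)$ from~\eqref{wronskian} by means of~\eqref{eq-q}, we find
\begin{equation}\label{W-shift}
W(z)=(zq)^3W(zq^2),\quad\text{or equivalently}\quad W(z/q^2)=(z/q)^3W(z).
\end{equation}
This gives the invariance of $U(W)$. It also shows that \eqref{eq-q} divided by $W(z)$ is equation~\eqref{eq-1/q} for $\tilde f$, and that \eqref{wronskian} divided by $W(z)$ is~\eqref{first-order}.
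\end{proof}

\subsection{The expansion at small $z$}
The following statement is \cite[Theorem~1]{KS}, with uniformity added.
\begin{theorem}\label{thm}
Let $f\in F_{q,E}$ be such that $W=[\phi_{q,E},f]$ is not identically zero. For any non-empty compact set $K\subset U(W)$, the function $\tilde f$ has the asymptotic expansion $\phi_{1/q,E}$ on $S:=\bigcup_{n\ge0}Kq^{2n}$. In particular,
\begin{equation}\label{limit}
\lim_{n\to\infty}\tilde f(zq^{2n})=1,\quad\forall z\in U(W).
\end{equation}
\end{theorem}
\begin{proof}
Let $z\in S$ be sufficiently small. Then $z\notin K$, so that $zq^{\pm2}\in S$, and \eqref{first-order} can be written as
\begin{equation}\label{contraction}
\tilde f(z)=a(z)+z^3b(z)\tilde f(z/q^2),\qquad a(z):=\frac1{\phi(z/q^2)},\quad b(z):=\frac{\phi(z)}{q^3\phi(z/q^2)}.
\end{equation}
Since $\phi(0)=1$, the functions $a$ and $b$ are holomorphic near $0$, and $a(0)=1$.

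{\bf Boundedness.} Let $M_n$ be the maximum of $|\tilde f|$ on the compact set $Kq^{2n}\subset U(W)$. For all large $n$, we have $|a(z)|\le2$ and $|z^3b(z)|\le1/2$ on this set, and \eqref{contraction} gives
\begin{equation}
M_n\le2+\tfrac12M_{n-1}\le\max(4,M_{n-1}).
\end{equation}
Thus, $\tilde f$ is bounded on $S$.

{\bf Expansion.} Suppose that $\tilde f(z)=P(z)+O(z^N)$ on $S$ for some polynomial $P$. We have just proved this for $N=0$ and $P=0$. By~\eqref{contraction},
\begin{equation}
\tilde f(z)=a(z)+z^3b(z)P(z/q^2)+O(z^{N+3}),
\end{equation}
which, by Taylor's formula, is a polynomial plus $O(z^{N+3})$. By induction, $\tilde f$ has an asymptotic expansion on $S$, and its constant term is $a(0)=1$. As $\tilde f$ satisfies~\eqref{eq-1/q}, so does its expansion, by uniqueness of asymptotic expansions. The only such series is $\phi_{1/q,E}$. Taking $K$ to be a single point, we obtain~\eqref{limit}.
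\end{proof}

\begin{remark}
Subsection~\ref{sub-series} and the two proofs above remain valid, with the obvious changes in~\eqref{rec}, if the exponent $3$ in \eqref{eq-q} and \eqref{eq-1/q} is replaced by any integer $m\ge1$, and $1-Ez$ by any polynomial with constant term $1$. Each step of the induction then gains $m$ orders. The choice $m=2$ with the polynomial $1-Ez+z^2$ gives the corresponding theorem for the modular oscillator \cite[Theorem~4]{KSosc}.
\end{remark}

\section{Behaviour near the poles}
The sets $S$ in Theorem~\ref{thm} cover every approach to the origin whose image in the torus $\C_{\ne0}/q^{2\Z}$ stays away from the zeros of $W$. Excluding discrete spirals in this way is standard for $q$-difference equations, see~\cite{RSZ}. The next two remarks, which are not needed for the proof, show that a restriction is necessary and describe what remains true without it. We write $\phi_{1/q,E}(z)=\sum_{k\ge0}d_kz^k$.

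\begin{remark}
The expansion does not hold on the whole of $U(W)$. Otherwise $\tilde f$ would be bounded near $0$, all its singularities there would be removable, and $\phi_{1/q,E}$ would be its convergent Taylor series. However, this series diverges, as noted in~\cite{KS}. To see this directly, write \eqref{rec} with $q\mapsto1/q$ in the form
\begin{equation}\label{backwards}
d_n=q^{2n+3}\bigl((1-q^{2n+6})d_{n+3}-Ed_{n+2}\bigr),\quad\forall n\ge0.
\end{equation}
For $R>0$, the numbers $t_n:=|d_n|R^n$ satisfy $t_n\le\frac12\max(t_{n+2},t_{n+3})$ for all large $n$. If they were bounded, the supremum of a tail would be at most half of itself. Then $d_n$ would vanish for all large $n$, and \eqref{backwards} would give $d_0=0$, a contradiction.
\end{remark}

\begin{remark}
For every $N\ge0$, the estimate
\begin{equation}\label{weighted}
W(z)\Bigl(\tilde f(zq^{2n})-\sum_{0\le k<N}d_k(zq^{2n})^k\Bigr)=O\bigl(|q|^{2nN}\bigr),\quad n\to\infty,
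\end{equation}
holds uniformly on compact subsets of $\C_{\ne0}$, including the zeros of $W$. Indeed, $W(z)/W(zq^{2n})$ is a monomial by~\eqref{W-shift}, so the left hand side extends holomorphically to $\C_{\ne0}$. Any compact subset of $\C_{\ne0}$ lies in an annulus whose boundary $K$ avoids the zeros of $W$. Theorem~\ref{thm} gives~\eqref{weighted} on $K$, and the maximum principle extends it to the annulus.
\end{remark}

\end{document}
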